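\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,parskip}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\poly}{\mathrm{poly}}

\title{Efficient estimation of un-normalised models: an all-or-nothing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The likelihood of an un-normalised model cannot be evaluated, and the estimators
used in place of maximum likelihood may have a much larger variance. We ask
whether any method of polynomial cost avoids this loss. We prove that four
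statements are equivalent: (i) the worst-case variance inflation of
pseudo-likelihood, which is of order $p$ at most for low-temperature Ising
models with $p$ spins and bounded degree, can be brought down to
$p^{1-\varepsilon}$; (ii) every un-normalised exponential family that can be
learned at polynomial cost can be estimated as efficiently as by maximum
likelihood; (iii) for expectations under a known un-normalised density, the
worst-case variance of the sample mean can be reduced by a fixed percentage;
(iv) its rate $n^{-1/2}$ can be improved by a power of $n$. These statements
imply that every un-normalised model is close to an autoregressive model of
polynomial size. They are therefore false if one-way functions exist. In that
case pseudo-likelihood is optimal up to an arbitrarily small power of $p$, and
the sample mean is minimax, constant included. Conversely, the four statements
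are true if the polynomial hierarchy is easy on average.
\end{abstract}

\section{Introduction}

Suppose that $Y_1,\ldots,Y_n$ are IID with density
\[
f_\theta(y)=\frac{h_\theta(y)}{\mathcal{Z}(\theta)},
\]
where $h_\theta$ is cheap to evaluate and the constant $\mathcal{Z}(\theta)$ is
out of reach. Markov random fields, exponential random graphs and energy-based
models are un-normalised in this sense. The MLE (maximum likelihood estimator)
is still the benchmark for such models, but it cannot be computed directly.

There are two kinds of substitutes. Pseudo-likelihood \citep{besag} and score
matching \citep{hyv} eliminate $\mathcal{Z}(\theta)$ through local comparisons.
Monte Carlo maximum likelihood (MC-MLE, \citealp{geyer}) and noise contrastive
estimation (NCE, \citealp{gh}) compare the data with artificial data-points.
\citet{rdc} proved that NCE has a smaller asymptotic variance than MC-MLE when
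the artificial data-points are IID. They also showed that, with $\tau n$
artificial data-points drawn from the true distribution, both variances equal
that of the MLE times $1+\tau^{-1}$. This ideal reference distribution is
rarely available, and in high dimension both NCE \citep{lee} and score matching
\citep{khr} may be very inefficient. All these results concern particular
methods. The question behind them is whether \emph{any} feasible estimator is
as accurate as the MLE.

The hardness of computing $\mathcal{Z}(\theta)$ does not settle this question,
because the data are exact draws from the model, and thus contain information
that an algorithm could not have produced by itself. \citet{montanari} and
\citet{bgs} proved that estimation is hard when only the sufficient statistics
are kept. Yet, from the full data, Ising models of bounded degree are learned
in polynomial time at every fixed temperature \citep{vuffray,km}.
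\citet{pabbaraju} gave a family for which the likelihood is hard to optimise,
while score matching loses only a polynomial factor. The work closest to ours
is \citet{rv}. Under the computational Diffie--Hellman assumption, they show
that one cannot generate new draws from a known Ising model, even when given
old ones. Their result is about simulation, and does not bound the variance of
an estimator. We know of no published lower bound on the Fisher efficiency of
arbitrary polynomial-time estimators that see the full data of such a model.

Our first aim is to show that the question has a single answer for all
un-normalised exponential families. A slight improvement on pseudo-likelihood,
for one parameter of the Ising model, would give a fully efficient estimator
for every family that can be learned at all. So would a control variate that
always reduces the worst-case Monte Carlo variance by one percent. Our second
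aim is to find the answer. It is negative as soon as one-way functions exist,
which is the minimal assumption of cryptography. We also show that some
average-case assumption is needed.

Several tools are borrowed. The embedding of circuits in Markov random fields
goes back to \citet{bmv}, and our spin gadget is that of \citet{sly}, in the
form given by \citet{cai}. \citet{rv} combine a similar embedding with
rejection sampling, as we do. We also use the generator of \citet{nw} with the
modification of \citet{iw}, the regularity lemma of \citet{ttv}, and hashing
arguments in the manner of \citet{sipser} and \citet{il}. The Nisan--Wigderson
argument was applied to functions with short certificates by \citet{krajicek}.
The new ingredients are an exact reduction from integration to the estimation
of an Ising field, and two information inequalities for circuits, in which the
part of the model that a circuit cannot predict plays the role of a prior.

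Section~\ref{sec:setup} fixes the notations. Section~\ref{sec:equiv} gives the
four statements and their equivalence. Section~\ref{sec:which} shows that they
fail if one-way functions exist, and gives a converse.
Section~\ref{sec:concl} draws conclusions. The proofs are in the appendix, and
those of the technical lemmas are in the supplement.

\section{Set-up and notations\label{sec:setup}}

Circuits are made of NAND gates, and their size is their number of wires,
inputs and outputs included. ``Of size $s$'' always means of size at most $s$.
A \emph{model} is a circuit that computes, in binary, a function
$h:\{0,1\}^k\to\mathbb{N}$ which is not identically zero. We write $\P_h$ for
the distribution proportional to $h$. Any density on $\{0,1\}^k$ that is
computable in polynomial time up to a constant takes this form after rounding.

A \emph{procedure} receives the description of a problem of size $s$, and $n$
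data-points. It is a random circuit, whose size is bounded by a fixed
polynomial in $s$ and $n$. The law of this circuit may depend on $(s,n)$ in any
way, but not on the input. Every randomised polynomial-time algorithm is a
procedure. In addition, a procedure may use polynomially many draws from any
distribution that depends on $(s,n)$ only. This is the usual non-uniform model
of computation.

Real numbers are stored with polynomially many bits, and we omit the resulting
exponentially small errors. A quantity is \emph{negligible} if it is eventually
smaller than every power of $1/s$. Asymptotic statements are uniform over the
problems of a given size.

\section{Four equivalent statements\label{sec:equiv}}

\subsection{Parameter estimation}

Fix an integer $\Delta\ge3$ and a rational $\beta>0$. An \emph{Ising problem}
is the family
\[
\P_\theta(y)\propto\exp\Big\{\sum_{uv\in E}J_{uv}y_uy_v+\sum_vH_vy_v+\theta S(y)\Big\},
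\qquad S(y)=\sum_{v\in T}y_v,\quad y\in\{-1,1\}^p.
\]
The graph, of maximal degree at most $\Delta$, is known. So are the non-empty
set $T$ and the coefficients $J_{uv},H_v\in[-\beta,\beta]$. The only unknown is
$\theta\in[-\beta,\beta]$, and the Fisher information is
$I(\theta)=\V_\theta(S)$. We say that an estimator has \emph{loss at most $L$}
if, for every $\theta$,
\[
\P_\theta\big\{nI(\theta)(\hat\theta-\theta)^2\le L\big\}\ge2/3 .
\]

\begin{prop}\label{prop:pl}
There is a constant $C=C(\Delta,\beta)$ such that, in every Ising problem, the
MLE has loss at most $5$ when $n\ge Cp^2$, and the pseudo-likelihood estimator
has loss at most $Cp$ for every $n$.
\end{prop}

Our first statement asks for a slight improvement on the second bound.
\begin{description}
\item[(E1)] There are $\varepsilon>0$, an integer $b\ge0$ and a procedure that
has loss at most $p^{1-\varepsilon}$ at $n=p^b$, for all large $p$ and all
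Ising problems with $p$ spins.
\end{description}

Our second statement asks for much more. A \emph{family} of size $s$ consists
of a circuit of size $s$ that computes a model $h$ and a statistic
$S:\{0,1\}^k\to[0,1]^d$, and of a set $\Theta\subset[-s,s]^d$. We set
$\P_\theta\propto h\exp(\theta^TS)$, $\mu(\theta)=\E_\theta S$ and
$\mathbf{I}(\theta)=\V_\theta(S)$. A class of families is \emph{learnable} if
there are a constant $a\ge1$ and a procedure $\tilde\theta$ such that, for all
large $s$, all members of size $s$ and all $\theta\in\Theta$:
\begin{description}
\item[(L1)] the eigenvalues of $\mathbf{I}(\theta)$ are at least $s^{-a}$;
\item[(L2)] $\P_\theta(\|\tilde\theta-\theta\|\le n^{-1/a})\ge2/3$ whenever $n\ge s^a$.
\end{description}
Any polynomial rate is allowed in (L2). A procedure $\hat\theta$ is
\emph{efficient} for the class if there is $b$ such that, as $s\to\infty$,
uniformly over $n\ge s^b$, the members of size $s$ and $\theta\in\Theta$,
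\begin{equation}\label{eq:eff}
\sqrt n\,\Big\|\mathbf{I}(\theta)^{1/2}(\hat\theta-\theta)-\mathbf{I}(\theta)^{-1/2}\big\{\bar S-\mu(\theta)\big\}\Big\|\to0
\quad\text{in probability.}
\end{equation}
Here $\bar S$ is the sample mean of $S$. This is the first-order expansion of
the MLE.
\begin{description}
\item[(E2)] Every learnable class has an efficient procedure.
\end{description}

\subsection{Monte Carlo integration}

An \emph{integration problem} of size $s$ is a circuit of size $s$ that
computes a model $h$ and a function $\varphi:\{0,1\}^k\to[0,1]$. One must
estimate $\pi=\E_h\varphi$ from this circuit and $n$ IID draws from $\P_h$. The
sample mean ignores $h$, and its worst-case mean square error is $1/(4n)$.
Control variates and related methods use $h$ to do better, and for smooth
problems in fixed dimension they even improve the rate \citep{ogc,ps}. The next
two statements ask for such gains in general.
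\begin{description}
\item[(V1)] There are $\delta>0$, an integer $b\ge1$ and a procedure such that
$\E(\hat\pi-\pi)^2\le(1-\delta)/(4n)$ at $n=s^b$, for all large $s$ and all
integration problems of size $s$.
\item[(V2)] There are $c>0$, $b\ge1$ and a procedure such that
$\E(\hat\pi-\pi)^2\le n^{-1-c}$ for all large $s$, all $n\ge s^b$ and all
integration problems of size $s$.
\end{description}

\subsection{Equivalence}

\begin{thm}\label{thm:equiv}
Assume that $(\Delta-1)\tanh\beta>1$. Then (E1), (E2), (V1) and (V2) are
equivalent.
\end{thm}

No complexity assumption is involved. The theorem shows that the best
worst-case loss for Ising problems, at polynomial sample sizes, is either
bounded or not $\bigO(p^{1-\varepsilon})$ for any $\varepsilon>0$. Which case
occurs does not depend on $(\Delta,\beta)$, since (E2) does not.

The link between the two pairs of statements is as follows. An integration
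problem can be encoded in a small Ising model, which exerts on any spin
attached to it a field that reveals $\pi$. Attach $Q$ copies to a ferromagnet,
and let $\theta$ be the value that cancels this field. Data from that model can
be simulated without knowing $\theta$, at the price of $\bigO(Q)$ draws from
$\P_h$ per data-point. The Fisher information, however, is of order $Q^2$. An
estimator that uses most of it therefore beats the Monte Carlo rate.

\begin{rem}
The condition on $\beta$ is sharp, up to the case of equality. If
$(\Delta-1)\tanh\beta<1$, the partition function, and hence $\mu(\theta)$, can
be approximated to any inverse polynomial accuracy in polynomial time
\citep{zlb}. The likelihood equation can then be solved numerically.
\end{rem}

\section{Comparison with standard complexity assumptions\label{sec:which}}

\subsection{Efficient estimation implies simulation}

An \emph{autoregressive model} on $\{0,1\}^k$ is a list of $k$ circuits, the
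$j$-th of which returns the probability that $y_j=1$ given
$y_1,\ldots,y_{j-1}$. Such a model is normalised, and it can be both evaluated
and simulated.

\begin{thm}\label{thm:ar}
Assume (V2). For every model $h$ of size $s$ and every $\epsilon\in(0,1)$,
there is an autoregressive model of size $\poly(s/\epsilon)$ within total
variation distance $\epsilon$ of $\P_h$.
\end{thm}

Thus efficient estimation is possible in general, by whatever method, only if
every un-normalised model has a nearly exact reference distribution of the kind
that NCE and MC-MLE require. The theorem asserts that this distribution exists,
and does not construct it.

The conclusion of Theorem~\ref{thm:ar} is known to be implausible
\citep{lin,arnon}. Call a polynomial-time function $f$ \emph{one-way} if no
family of polynomial-size circuits finds a preimage of $f(U)$, for $U$ uniform
on $\{0,1\}^k$, with probability at least $1/2$ for all large $k$. An
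autoregressive approximation of the law of $(f(U),U)$ would invert $f$.

\begin{cor}\label{cor:owf}
Assume that a one-way function exists, and let $b\ge1$ be an integer.
\begin{enumerate}
\item Let $(\Delta-1)\tanh\beta>1$ and $\varepsilon>0$. For every procedure
there are infinitely many $p$, and Ising problems with $p$ spins, on which it
does not have loss at most $p^{1-\varepsilon}$ at $n=p^b$.
\item For every procedure, with $n=s^b$ and the supremum taken over integration
problems of size $s$,
\[
\limsup_{s\to\infty}\ \sup\ 4n\,\E(\hat\pi-\pi)^2\ge1 .
\]
\end{enumerate}
\end{cor}

By Proposition~\ref{prop:pl}, the exponent in the first bound is optimal. The
sample mean attains the second bound. Both hold at every polynomial sample
size, in particular when $n$ is far larger than the whole description of the
model.

\subsection{A converse}

One may hope to replace one-way functions by a worst-case assumption such as
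$\mathsf{NP}\not\subset\mathsf{P/poly}$. The next result explains why this
would be difficult. We write $\mathsf{DistPH}\subset\mathsf{AvgP}$ for the
hypothesis that every problem of the polynomial hierarchy can be solved in
average polynomial time under every polynomial-time samplable distribution.

\begin{thm}\label{thm:conv}
If $\mathsf{DistPH}\subset\mathsf{AvgP}$, a polynomial-time algorithm achieves
\[
\E(\hat\pi-\pi)^2=\bigO\big(s^2\log^2n/n^2\big)
\]
for all integration problems of size $s$ and all $n\ge s$. In particular (V2)
holds.
\end{thm}

The assumption is about average cases, but the conclusion covers every model.
The algorithm reads the normalising constants off the compressed length of the
data. As a result, a proof that (E1) implies $\mathsf{NP}\subset\mathsf{P/poly}$
would derive worst-case easiness of $\mathsf{NP}$ from average-case easiness of
the polynomial hierarchy. This is a long-standing open problem; see
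\citet{ghllo}.

\section{Conclusion\label{sec:concl}}

If one-way functions exist, our results say that: (a) no method of polynomial
cost matches the MLE on all un-normalised models, even on those for which
consistent estimation is easy; (b) in the worst case, the loss of
pseudo-likelihood in Ising models is essentially unavoidable; (c) knowing an
un-normalised density does not improve the worst-case accuracy of Monte Carlo
averages. Guarantees of efficiency must therefore use a special property of the
model, such as low dimension, fast mixing, or a good reference distribution.

These are worst-case statements, and the polynomials in our reductions have
large degrees. They do not conflict with the asymptotics of \citet{rdc}, where
the model is fixed and $n$ grows without bound. Two questions remain. The
proofs of Theorems~\ref{thm:equiv} and~\ref{thm:ar} use non-uniformity, and we
do not know uniform versions. We also do not know exactly where the four
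statements lie between the hypotheses of Corollary~\ref{cor:owf} and
Theorem~\ref{thm:conv}.

\appendix
\section{Proofs}

\subsection{Technical lemmas}

The five lemmas below are proved in the supplement. An integration problem is
\emph{balanced} if $h$ is the indicator of a set $A$, $\varphi$ takes values in
$\{0,1\}$, and $\pi\in[1/4,3/4]$. The first lemma reduces (V2) to such
problems.

\begin{lem}\label{lem:normal}
(a) An integration problem of size $s$ and mean $\pi$, with IID draws, can be
converted in polynomial time into a balanced problem of size $\bigO(s)$ and
mean $\pi/2+1/4$, with as many IID draws.

(b) Let $a,\gamma>0$. Suppose that, for all large $s$ and all balanced problems
of size $s$, a procedure uses $N\asymp s^a$ draws and has error at most
$N^{-1/2}s^{-\gamma}$ with probability at least $3/5$. Then (V2) holds.
\end{lem}

The second lemma is a form of the regularity lemma of \citet{ttv}. It provides
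a predictor whose residual is nearly orthogonal to all small circuits.

\begin{lem}\label{lem:reg}
Let $D$ be a random bit string, and let $\chi\in\{0,1\}$ and $\xi$ be random
variables. Suppose that $\xi$ lies in an interval $J(D)$ of length at most one,
whose end-points are computed by a circuit of size $R$. For any $\eta\in(0,1)$
there is a circuit $g$ of size $\poly(R/\eta)$, with $g(D)\in J(D)$, such that
\[
\big|\E\big[\chi\,\{\xi-g(D)\}\,F(D,g(D))\big]\big|\le\eta
\]
for every circuit $F$ of size $R$ with values in $[-1,1]$. The circuit $F$ may
be random, if it is independent of $(D,\xi,\chi)$.
\end{lem}

The last three lemmas assume $(\Delta-1)\tanh\beta>1$. An Ising model is
\emph{admissible} if its degrees are at most $\Delta$ and its couplings and
fields lie in $[-\beta,\beta]$. A \emph{terminal} is a spin of degree at most
$\Delta-1$. The third lemma restates the gadget of \citet{cai}.

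\begin{lem}\label{lem:gadget}
There is $m\in(0,1)$ with the following property. For all $t\ge1$ and
$\epsilon\in(0,1)$, there is an admissible Ising model $G$ with no fields,
$\poly(t/\epsilon)$ spins and $t$ marked terminals, such that
$G=(G_++G_-)/2$ for two probability measures with $G_-(x)=G_+(-x)$. The law of
the marked terminals under $G_\pm$ has density in $[1-\epsilon,1+\epsilon]$
with respect to the law $\Pi_\pm$ of independent spins of mean $\pm m$.
\end{lem}

The fourth lemma gives a model with a large susceptibility.

\begin{lem}\label{lem:core}
For every $Q\ge3$ there is an admissible Ising model with no fields,
$Q(\log Q)^{\bigO(1)}$ spins, and terminals $\sigma_1,\ldots,\sigma_Q$ such that
$\V(\sum_j\sigma_j)\ge m^2Q^2/4$.
\end{lem}

The fifth lemma encodes an integration problem in an Ising model.

\begin{lem}\label{lem:block}
There is an integer $g_0$ such that, for large $s$, a procedure converts any
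balanced problem of size $s$ into an admissible Ising model $\B$ with at most
$s^{g_0}$ spins and a terminal $\rho$. It also converts IID draws from $\P_h$,
one for one, into IID pairs $(X,W)$, where $X$ is a spin configuration,
$|W-1|\le2/s$, and:
\begin{enumerate}
\item $\E\rho(X)=m_0(2\pi-1)$, where $m_0\ge m/2$ depends on $s$ only;
\item the law $\E[W\one\{X\in\cdot\}]/\E W$ is within $\bigO(e^{-s/2})$ of $\B$
in total variation.
\end{enumerate}
\end{lem}

\subsection{Proof of Proposition \ref{prop:pl}}

Constants depend on $(\Delta,\beta)$ only. Conditioning on all spins but one
spin of $T$ shows that $I(\theta)\ge c_0>0$. The third cumulant of $S$ is at
most $2pI$ in absolute value, so $|(\log I)'|\le2p$. Hence
$|\mu(\theta\pm x)-\mu(\theta)|\ge I(\theta)x(1-px)$ for $x>0$. With probability
at least $3/4$ we have $|\bar S-\mu(\theta)|\le2\sqrt{I(\theta)/n}$. Taking
$x=\sqrt{5/(nI(\theta))}$ and $n\ge Cp^2$ gives the claim on the MLE.

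The pseudo-likelihood estimator minimises $|U|$ on $[-\beta,\beta]$, where
\[
U(\vartheta)=\sum_{i=1}^n\sum_{v\in T}\Big\{Y_{iv}-\tanh\Big(\vartheta+H_v+\sum_uJ_{uv}Y_{iu}\Big)\Big\}.
\]
On this interval $-U'\ge c_1n|T|$. At the true value, the term $(i,v)$ has mean
zero given all other spins, so terms at distinct non-adjacent vertices are
uncorrelated. Thus $\E U(\theta)^2\le4(\Delta+1)n|T|$, and
$\E(\hat\theta-\theta)^2=\bigO(1/(n|T|))$. We conclude with
$I(\theta)\le|T|^2$ and Markov's inequality.

\subsection{Proof of Theorem \ref{thm:equiv}}

Clearly (V2) implies (V1). We prove the cycle
(E1)$\Rightarrow$(V2)$\Rightarrow$(E2)$\Rightarrow$(E1), and then
(V1)$\Rightarrow$(V2).

\subsubsection{(E1) implies (V2)}

Take a balanced problem of size $s$. Let $\B$ and $\rho$ be given by
Lemma~\ref{lem:block}, and let $\omega=\E_\B\rho$. Fix an integer
$g\ge\max\{g_0+2,(g_0+3)/\varepsilon\}$, and set
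\[
p=s^g,\qquad Q=s^{g-g_0-1},\qquad n=p^b.
\]
Take the model of Lemma~\ref{lem:core}, which we call the core. Join each
$\sigma_j$, with coupling $\beta$, to the terminal $\rho_j$ of a separate copy
of $\B$. Add isolated spins to reach $p$ spins in total, which is possible for
large $s$. With $T=\{\sigma_1,\ldots,\sigma_Q\}$, this is an Ising problem.

Summing out the $j$-th copy of $\B$ leaves the factor
$\cosh\beta+\sigma_j\,\omega\sinh\beta$. This factor is proportional to
$\exp(-\theta^\star\sigma_j)$, where
\[
\tanh\theta^\star=-\omega\tanh\beta,\qquad\theta^\star\in[-\beta,\beta].
\]
Under $\P_{\theta^\star}$, the core therefore has exactly the law of
Lemma~\ref{lem:core}, and $I(\theta^\star)\ge m^2Q^2/4$. Given the core, the
copies are independent, with laws proportional to
$\B(x)\exp\{\beta\sigma_j\rho(x)\}$.

We now simulate $n$ data-points from $\P_{\theta^\star}$. The law of the core
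depends on $s$ only, so a procedure may draw from it. For the $j$-th copy, we
run through the pairs $(X,W)$ and accept $X$ with probability
$\frac12W\exp\{\beta\sigma_j\rho(X)-\beta\}$, which is bounded below. For a
large constant $C$, $N=CnQ$ pairs suffice except with negligible probability.
By Lemma~\ref{lem:block}, the simulated sample is within negligible total
variation distance of $\P_{\theta^\star}^{\otimes n}$.

Apply the procedure of (E1), and project its output on $[-\beta,\beta]$. With
probability at least $2/3-o(1)$,
\[
(\hat\theta-\theta^\star)^2\le\frac{4p^{1-\varepsilon}}{m^2nQ^2}
=\frac{4s^{g_0+1-\varepsilon g}}{m^2nQ}=\bigO\Big(\frac1{s^2N}\Big).
\]
The same bound holds for $(\hat\omega-\omega)^2$, where
$\hat\omega=-\tanh\hat\theta/\tanh\beta$. Finally, Lemma~\ref{lem:block} gives
\[
m_0(2\pi-1)=\omega\,\E W-\E[(W-1)\rho(X)]+\bigO(e^{-s/2}).
\]
Since $|W-1|\le2/s$, empirical means over $N$ pairs estimate both expectations
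with standard deviation at most $2/(s\sqrt N)$. We thus estimate $\pi$ within
$N^{-1/2}s^{-1/2}$ with probability at least $2/3-o(1)$, and
Lemma~\ref{lem:normal} applies.

\subsubsection{(V2) implies (E2)}

We may assume $c\le1$. Let $n\ge s^b$, with $b$ large. We write
$\tO(n^{-\alpha})$ for a quantity bounded by $(s\log n)^Cn^{-\alpha}$ with
probability tending to one, where $C$ does not depend on $b$. Set
$\alpha_j=\frac12(1+c/2)^{j-K}$ for $0\le j<K$, with $K$ so large that
$\alpha_0<1/a$. Split the data into $K+1$ parts of equal size, numbered from
$0$. On part $0$, the coordinatewise median of $\lceil\log^2n\rceil$ runs of the
procedure in (L2) has error at most $n^{-\alpha_0}$, with probability tending
to one.

At stage $j=1,\ldots,K$, let $\alpha=\alpha_{j-1}$. Suppose that
$\tilde\theta\in[-s,s]^d$ was computed from the previous parts, and that
$\|\tilde\theta-\theta\|\le n^{-\alpha}$. Since $S\in[0,1]^d$ and $d\le s$, the
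Kullback--Leibler divergence between $\P_\theta$ and $\P_{\tilde\theta}$ is at
most $sn^{-2\alpha}/8$. By Pinsker's inequality, batches of
$\nu=\lfloor n^{2\alpha}/(100s)\rfloor$ draws from these two laws are within
$1/40$ in total variation.

Computing a coordinate of $\mu(\tilde\theta)$ is an integration problem of size
$\poly(s,\log n)$. For large $b$, (V2) applies to it with $\nu$ draws. When fed
a batch from $\P_\theta$, the procedure has error at most $3\nu^{-(1+c)/2}$
with probability at least $8/9-1/40$. As $\alpha<1/2$, part $j$ contains
$\lceil\log^2n\rceil$ disjoint batches. Taking medians, we obtain
\[
\hat\mu=\mu(\tilde\theta)+\tO(n^{-\alpha(1+c)})
=\mu(\theta)+\mathbf{I}(\theta)(\tilde\theta-\theta)+\tO(n^{-\alpha(1+c)}).
\]
The second equality is Taylor's formula, as the third cumulants of $S$ are
bounded and $2\alpha\ge\alpha(1+c)$.

Let $\bar S$ and $\hat{\mathbf{I}}$ be the empirical mean and covariance of $S$,
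computed on part $j$ if $j<K$, and on the whole sample if $j=K$. Both have
error $\tO(n^{-1/2})$. By (L1), the Newton step
$\hat\theta=\tilde\theta+\hat{\mathbf{I}}^{-1}(\bar S-\hat\mu)$ satisfies
\[
\hat\theta-\theta=\mathbf{I}(\theta)^{-1}\{\bar S-\mu(\theta)\}+\tO(n^{-\alpha(1+c)}).
\]
If $j<K$, then $\alpha_j<\min\{1/2,\alpha(1+c)\}$. For large $b$ the error is
thus at most $n^{-\alpha_j}$, and we pass to the next stage after projecting on
$[-s,s]^d$. If $j=K$, then $\alpha(1+c)>1/2$, and \eqref{eq:eff} follows for
large $b$.

\subsubsection{(E2) implies (E1)}

After $S$ is rescaled to $[0,1]$, Ising problems are families of size
$\poly(p)$. They form a learnable class, by the bounds $I(\theta)\ge c_0$ and
$\E(\hat\theta-\theta)^2=\bigO(1/n)$ in the proof of
Proposition~\ref{prop:pl}. By \eqref{eq:eff} and Chebyshev's inequality, an
efficient procedure has loss at most $5$ when $n$ is a large enough power of
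$p$.

\subsubsection{(V1) implies (V2)}

The idea is to add up the log-odds of $s$ independent problems. If each of them
is somewhat unpredictable, their sum behaves like a parameter with a diffuse
prior, and an inequality of van Trees type \citep{gl} contradicts (V1).

We may assume $\delta<1$. For a balanced problem of size $s$, let
$A_u=\{y\in A:\varphi(y)=u\}$ and $\ell=\log(|A_1|/|A_0|)$. Set
\[
n=s^{3b},\qquad n'=\lceil n\sqrt s\,\rceil,\qquad r=\frac{\log s}{\sqrt{n'}}.
\]
Let $D$ consist of the circuit, a first batch of $n'$ draws from $\P_h$, and a
second batch of $n$ uniform draws from each of $A_0$ and $A_1$. Except with
negligible probability, the second batch can be extracted from $8n$ further
draws from $\P_h$. Let $\ell^0$ be the empirical log-odds of the first batch,
truncated to $[-2,2]$, and let $\bar\ell$ be the projection of $\ell$ on
$J(D)=[\ell^0-r,\ell^0+r]$. By Hoeffding's inequality, $\P(\bar\ell\ne\ell)$ is
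negligible.

Put an arbitrary prior on the balanced problems of size $s$. Apply
Lemma~\ref{lem:reg} with $\xi=\bar\ell$, $\chi=1$, $\eta=n^{-3}$, and a bound
$R=\poly(s)$ specified below. Let $e=\bar\ell-g(D)$ and $V=s\,\E e^2$, so that
$|e|\le2r$ and $|\E e|\le\eta$. We claim that, for large $s$ and every prior,
\begin{equation}\label{eq:V}
V<\frac4{\delta n}.
\end{equation}

Take $s$ independent copies of the problem and of $D$, indexed by $j$. From the
$\ell^0_j$, compute positive integers $K_0,K_1$ with $\bigO(s)$ bits, such that
$\kappa=\log(K_1/K_0)$ is within $1/s$ of $-\sum_j\ell_j^0$. Consider the
uniform law on
\[
\big\{(u,v,y_1,\ldots,y_s):\ u\in\{0,1\},\ 1\le v\le K_u,\ y_j\in A_{u,j}\text{ for all }j\big\},
\]
with integrand $u$. This integration problem has size at most $s^3$. Its mean
is $\varsigma(\kappa+\sum_j\ell_j)$, where $\varsigma$ is the logistic
function.

For $x\in\mathbb{R}$, the \emph{experiment at $x$} is the following. Draw
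labels $u_1,\ldots,u_n$ IID Bernoulli$(\varsigma(x))$. Complete $u_i$ with a
uniform $v$ and with the $i$-th draw from $A_{u_i,j}$ in the second batch of
$D_j$, for each $j$. Run the procedure of (V1). Project its output on $[0,1]$,
and then on the interval of radius $n^{-1/2}\log s$ around the mean of the
labels. Call the result $\hat\pi$.

Since $\kappa$ depends only on the first batches, the experiment at
$\kappa+\sum_j\ell_j$ gives the procedure an exact IID sample. The second
projection then increases the error with negligible probability only. Hence, in
the experiment at $\Lambda=\kappa+\sum_j\bar\ell_j$,
\begin{equation}\label{eq:mse}
\E\{\hat\pi-\varsigma(\Lambda)\}^2\le\frac{1-\delta+o(1)}{4n}.
\end{equation}
Note also that $|\Lambda|\le1/s+sr\to0$.

Let $\E_x$ denote expectation in the experiment at $x$, given $D_1,\ldots,D_s$.
Set $\Phi(x)=\E_x[\hat\pi-\varsigma(x)]$ and $U=\sum_i\{u_i-\varsigma(x)\}$.
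Then
\[
\Phi'=\E_x[(\hat\pi-\varsigma)U]-\varsigma',\qquad
\Phi''=\E_x[(\hat\pi-\varsigma)(U^2-n\varsigma')]-\varsigma''.
\]
Thanks to the second projection, $\Phi'=\bigO(\log s)$ and
$\Phi''=\bigO(\sqrt n\log s)$, uniformly in $x$.

Now $\Lambda-e_j=\kappa+g(D_j)+\sum_{i\ne j}\bar\ell_i$. If the other copies
are hard-wired, the experiment at $\Lambda-e_j$ is a random circuit with input
$(D_j,g(D_j))$. Its size is polynomial in $s$ and does not depend on $g$; this
size defines $R$. Lemma~\ref{lem:reg} gives
$|\E[e_j\Phi(\Lambda-e_j)]|\le\eta$. By Taylor's formula and
$\E|e|^3\le2r\,\E e^2$,
\[
\E\Big[\Phi(\Lambda)\sum_je_j\Big]=\E\Big[\Phi'(\Lambda)\sum_je_j^2\Big]+\bigO\big(Vr\sqrt n\log s+s\eta\big).
\]
The sum $\sum_je_j^2$ has mean $V$ and variance at most $4r^2V$. Suppose that
\eqref{eq:V} fails. Then $r/\sqrt V=\bigO(r\sqrt n)$, and
$r\sqrt n\log s\le s^{-1/4}\log^2s\to0$. Dividing by $V$, we get
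\[
\E\Phi'(\Lambda)=V^{-1}\E\Big[\Phi(\Lambda)\sum_je_j\Big]+o(1).
\]
Insert the formula for $\Phi'$, and use $\varsigma'(\Lambda)\to1/4$. In the
experiment at $\Lambda$,
\[
\frac14+o(1)=\E\Big[\{\hat\pi-\varsigma(\Lambda)\}\Big(U-V^{-1}\sum_je_j\Big)\Big].
\]
Given the $s$ copies, $U$ is centred, with variance at most $n/4$. The last
factor thus has second moment at most
$n/4+(V+s^2\eta^2)/V^2\le(1+\delta+o(1))n/4$. The Cauchy--Schwarz inequality
and \eqref{eq:mse} give $1\le1-\delta^2+o(1)$. This contradiction proves
\eqref{eq:V}.

So, for every prior, some circuit of a fixed polynomial size estimates $\ell$
with mean square error $\bigO(1/(ns))$. There are finitely many circuits and
problems of the relevant sizes. By von Neumann's minimax theorem, one random
circuit achieves this bound for every balanced problem. It uses
$N=n'+8n\asymp n\sqrt s$ draws, and it estimates $\pi=\varsigma(\ell)$ with mean
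square error $\bigO(N^{-1}s^{-1/2})$. Lemma~\ref{lem:normal} applies with
$\gamma=1/5$.

\subsection{Proof of Theorem \ref{thm:ar}}

The main step is the following lemma.

\begin{lem}\label{lem:pred}
Assume (V2), and let $s$ be large. Let a circuit of size $s$ decide a relation
between bit strings $x$ and $w$, and let $N(x)$ be the number of witnesses $w$
related to $x$. If $\E N(x)\le1$ for uniform $x$, then a circuit of size
$\poly(s)$ computes $\one\{N(x)\ge1\}$ for all but a fraction $6/s$ of the
strings $x$.
\end{lem}

\begin{proof}
We may assume that $x$ has $s$ bits, by adding dummy bits, which are fixed at
their best values in the end. Let $n=s^a$ and $M=sn$, where $a$ is a large
integer constant.

\emph{A short description of $M$ instances.} Take a prime $q\in[s,2s]$, and
distinct polynomials $f_1,\ldots,f_M$ of degree at most $a$ over
$\mathbb{F}_q$, in lexicographic order. Identify $\{0,1\}^s$ with the field of
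$2^s$ elements, and $1,\ldots,M$ with distinct elements of this field. A
\emph{seed} $z$ consists of a table of bits $(\zeta_{u,v})$, with $0\le u<s$ and
$v\in\mathbb{F}_q$, and of two field elements $\alpha,\alpha'$. Set
\[
x_i=(\zeta_{u,f_i(u)})_{0\le u<s}+\alpha i+\alpha',\qquad i=1,\ldots,M.
\]
For a uniform seed, the $x_i$ are uniform and pairwise independent. Let
$z_{-i}$ consist of $\alpha$, $\alpha'$ and the bits of $\zeta$ that $x_i$ does
not read. Then $x_i$ is independent of $z_{-i}$, and together they determine
$z$. Two of the polynomials agree on at most $a$ points. Hence, given $z_{-i}$,
each $x_j$ with $j\ne i$ takes at most $2^a$ values.

Let $A_z$ be the union of the $M$ points $(0,i,0)$ and of the $M$ \emph{cells}
$\{(1,i,w):w\text{ is a witness for }x_i\}$. Write $N_i=N(x_i)$ and
$Z=|A_z|=M+\sum_iN_i$. The proportion of points outside the cells is
$\pi=M/Z$. For large $s$, computing $\pi$ is an integration problem of size
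$s^{C_0}$, where $C_0$ does not depend on $a$. Take $a\ge bC_0$ and $a\ge4/c$.
From $n$ uniform draws in $A_z$, (V2) gives $\hat\pi\in[0,1]$ with
\begin{equation}\label{eq:fast}
\E[(\hat\pi-\pi)^2\mid z]\le n^{-1-c}\quad\text{for every }z.
\end{equation}

\emph{Deleting a cell.} Let $\pi_i=M/(Z-N_i)$. Let $F_i(z)$ be the mean of
$\hat\pi-\pi_i$ when the procedure receives the circuit for $A_z$, and $n$
uniform draws from $A_z$ deprived of its $i$-th cell. Given $z_{-i}$, this is
the mean output of a random circuit with input $x_i$. Indeed, for each $j\ne i$
and each of the at most $2^a$ possible values of $x_j$, we may hard-wire
$N(x_j)$ and, if this number is positive, $n$ independent uniform witnesses.
The circuit can then compute $\pi_i$, simulate the draws and run the procedure.
Its size is at most some $R=\poly(s)$.

Apply Lemma~\ref{lem:reg} with $D=x$, $\xi=\one\{N(x)\ge1\}$,
$\chi=\one\{N(x)\le s\}$, $J=[0,1]$ and $\eta=M^{-2}$. Let
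$\psi=\chi(\xi-g)$, and write $\psi_i,\xi_i$ for the values at $x_i$. Then
\begin{equation}\label{eq:orth}
|\E\psi|\le\eta,\qquad|\E[\psi_iF_i(z)]|\le\eta .
\end{equation}
Moreover $\psi\ge0$ when $\xi=1$, and $\psi\le0$ when $\xi=0$. Let
$\gamma=\E[\psi\xi]$. We show that $\gamma<1/s$; suppose the contrary.

\emph{An information inequality.} The $i$-th cell has probability $p_i=N_i/Z$.
If $N_i\le s$, then $p_i\le1/n$, and we set
\[
L_i=(1-p_i)^{-n}\,\one\{\text{no draw falls in cell }i\}.
\]
If $N_i>s$, then $\psi_i=0$, and we set $L_i=1$. In the first case $L_i$ is the
likelihood ratio for the deletion of cell $i$, so that $\E[L_i\mid z]=1$ and
$\E[(\hat\pi-\pi_i)L_i\mid z]=F_i(z)$. By \eqref{eq:orth},
\[
\E\Big[(\hat\pi-\pi)\sum_i\psi_iL_i\Big]\ge\E\sum_i\psi_i(\pi_i-\pi)-M\eta
\ge\E\Big[\frac M{Z^2}\sum_i\psi_i\xi_i\Big]-\frac1M .
\]
The last step holds because $\pi_i-\pi$ vanishes if $\xi_i=0$, and is at least
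$M/Z^2$ otherwise. By Markov's inequality, $Z\le5M$ with probability at least
$3/4$. By pairwise independence and Chebyshev's inequality,
$\sum_i\psi_i\xi_i\ge M\gamma/2$ with probability at least $3/4$. The
right-hand side is thus at least $\gamma/100-1/M$.

On the other hand, for distinct $i,j$ with $N_i,N_j\le s$,
\begin{gather*}
\V(L_i\mid z)=(1-p_i)^{-n}-1\le3np_i,\\
|\mathrm{Cov}(L_i,L_j\mid z)|=1-\Big(1-\frac{p_ip_j}{(1-p_i)(1-p_j)}\Big)^n\le4np_ip_j .
\end{gather*}
Since $\sum_ip_i\le1$, we get $\V(\sum_i\psi_iL_i\mid z)\le7n$. Pairwise
independence gives $\E(\sum_i\psi_i)^2\le M+M^2\eta^2$. Hence
$\E(\sum_i\psi_iL_i)^2\le2M$. By \eqref{eq:fast} and the Cauchy--Schwarz
inequality,
\[
\frac\gamma{100}-\frac1M\le\sqrt{2Mn^{-1-c}}\le\sqrt2\,s^{-3/2}.
\]
This is impossible for large $s$, so $\gamma<1/s$.

It follows that $\E|\psi|=2\gamma-\E\psi\le2/s+\eta$. The predictor
$\one\{g(x)\ge1/2\}$ errs with probability at most
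$2\E|\psi|+\P(N(x)>s)\le6/s$.
\end{proof}

We now prove the theorem. The law $\P_h$ is the first marginal of the uniform
law on $\{(y,u):0\le u<h(y)\}$, and the first coordinates of an autoregressive
model form an autoregressive model. We may thus assume that $\P_h$ is the
uniform law $P$ on a set $A\subset\{0,1\}^k$. For a prefix $v$, let $A_v$ be the
set of elements of $A$ that start with $v$, and let $P(v)=|A_v|/|A|$.

Fix $0\le j<k$ and $\epsilon\le1/70$. It suffices to find a circuit of size
$\poly(s/\epsilon)$ that approximates $|A_{v1}|/|A_v|$ with mean absolute error
at most $18\epsilon$, where $v$ is the prefix of length $j$ of a draw from $P$.
Indeed, coupling the coordinates one at a time then bounds the total variation
distance by $18k\epsilon$, and we may rescale $\epsilon$.

Choose $r$ such that $\nu=2^{-r}|A|\in(\epsilon^2/2,\epsilon^2]$. For
$0\le a\le r$ and $u\in\{0,1\}$, define a relation as follows. An instance is a
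pair of affine maps over $\mathbb{F}_2$, namely $G:\{0,1\}^j\to\{0,1\}^a$ and
$G':\{0,1\}^k\to\{0,1\}^{r-a}$. A witness is an element $y\in A$ such that
\[
G(y_1,\ldots,y_j)=0,\qquad G'(y)=0,\qquad y_{j+1}=u .
\]
The mean number of witnesses is at most $\nu\le1$. Lemma~\ref{lem:pred}, applied
with a larger size parameter, gives a circuit of size $\poly(s/\epsilon)$ that
decides whether a witness exists, with an error probability $\eta$ such that
$2(r+1)\sqrt{17\eta/\epsilon}\le\epsilon^3$.

Fix $v$ with $P(v)>0$, and condition on $G(v)=0$. Let $f_{a,u}$ be the
conditional probability that a witness exists, and $\hat f_{a,u}$ the
conditional probability that the circuit says so. The mean number of witnesses
with prefix $v$ is $t_{a,u}=2^{a-r}|A_{vu}|$, and that of other witnesses is at
most $\nu$. The values of a random affine map are pairwise independent, so
Bonferroni's inequalities give
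\[
t_{a,u}-t_{a,u}^2/2\le f_{a,u}\le t_{a,u}+\nu .
\]
Let $t_a=t_{a,0}+t_{a,1}=2^a\nu P(v)$. Since $t_0\le\epsilon^2$ and $t_r\ge1$,
there is a first index $a(v)$ at which $t_a\ge4\epsilon$. For $a\le a(v)$ we
have $t_a<8\epsilon$. Hence $|f_{a,u}-t_{a,u}|\le32\epsilon^2$ and
$2^aP(v)\le16/\epsilon$.

For fixed $a$, set $\Lambda(G)=\sum_{v:a\le a(v)}2^aP(v)\one\{G(v)=0\}$. By
pairwise independence, $\E\Lambda^2\le1+16/\epsilon\le17/\epsilon$. Therefore
\[
\sum_{v:a\le a(v)}P(v)\,|\hat f_{a,u}-f_{a,u}|\le\E\big[\Lambda\,\one\{\text{the circuit errs}\}\big]\le\sqrt{17\eta/\epsilon}.
\]
By Markov's inequality, outside a set of prefixes of probability $\epsilon$, we
have $|\hat f_{a,u}-f_{a,u}|\le\epsilon^2$ for both $u$ and all $a\le a(v)$.
Call such prefixes good.

Given $v$, we can estimate $\hat f_{a,u}$ by simulation. By Hoeffding's
inequality and a union bound, the random bits can be fixed so that the estimate
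$e_{a,u}$ is within $\epsilon^2$ of $\hat f_{a,u}$ for all $v$. Our circuit
finds the first $a$ such that $e_{a,0}+e_{a,1}\ge2\epsilon$, and returns
$e_{a,1}/(e_{a,0}+e_{a,1})$; it returns $1/2$ if there is no such $a$. For good
$v$ and $a\le a(v)$, we have $|e_{a,u}-t_{a,u}|\le34\epsilon^2\le\epsilon/2$.
The selected index is thus at most $a(v)$, and the output is within
$34\epsilon^2/(2\epsilon)=17\epsilon$ of $t_{a,1}/t_a=|A_{v1}|/|A_v|$. The mean
error is at most $18\epsilon$, as required.

\subsection{Proof of Corollary \ref{cor:owf}}

If either claim fails, then (E1) or (V1) holds, and so does (V2) by
Theorem~\ref{thm:equiv}. Let $f$ be computable in polynomial time. The uniform
law on $\{(f(u),u):u\in\{0,1\}^k\}$ is a model of polynomial size.
Theorem~\ref{thm:ar} gives an autoregressive model within $1/4$ of it. Given
$f(U)$, generate the last $k$ coordinates from this model. The resulting pair
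is within $1/2$ of $(f(U),U)$ in total variation. We thus invert $f$ with
probability at least $1/2$, and $f$ is not one-way.

\subsection{Proof of Theorem \ref{thm:conv}}

Fix a universal machine. Let $K^{t,O}(x)$ be the length of the shortest program
that prints $x$ in $t$ steps with oracle $O$, and let $K^O(x)$ be the same
quantity without a time bound. \citet{hirahara} proved that
$\mathsf{DistPH}\subset\mathsf{AvgP}$ implies
$\mathrm{GapMINKT}^{\mathsf{PH}}\in\mathsf{P}$. This means that, for every
$O\in\mathsf{PH}$, there are a polynomial $\tau$ and a polynomial-time algorithm
that accepts $(x,1^t,1^l)$ if $K^{t,O}(x)\le l$, and rejects it if
$K^{\tau(|x|,t),O}(x)>l+\log_2\tau(|x|,t)$. The smallest accepted $l$, which we
denote by $\kappa(x,t)$, satisfies
\[
K^O(x)-\log_2\tau(|x|,t)\le\kappa(x,t)\le K^{t,O}(x).
\]
We take $O$ complete for $\Sigma_2^p$.

Let $A\subset\{0,1\}^k$ be decided by a circuit of size $s\le\bigO(n)$. Let $x$
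consist of this circuit and of $n$ uniform draws from $A$. By counting
programs, $K^O(x)\ge n\log_2|A|-2\log_2n$ with probability at least $1-n^{-2}$.

For the upper bound we follow \citet{sipser}. Let
$r=\lceil n\log_2|A|\rceil$. A random linear map from $\{0,1\}^{kn}$ to
$\{0,1\}^{r+1}$ separates a given element of $A^n$ from all the others with
probability at least $1/2$. So there is a list of $kn+1$ maps such that every
element is separated by one of them. This property of a list is in
$\mathsf{coNP}$, and the first such list can be found in polynomial time with
oracle $O$. With the same oracle, $x$ can be recovered from the circuit, the
integers $n$ and $r$, the index of a map and the value of this map. For some
$t=\poly(s,n)$, we thus have $K^{t,O}(x)\le n\log_2|A|+\bigO(s\log n)$.

Hence $\kappa(x,t)/n$ is within $\bigO(s\log n/n)$ of $\log_2|A|$, with
probability at least $1-n^{-2}$. By Lemma~\ref{lem:normal}(a), it suffices to
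treat balanced problems. Except with probability $e^{-\Omega(n)}$, the sample
contains $\lfloor n/8\rfloor$ draws from each of the sets
$A_u=\{y\in A:\varphi(y)=u\}$. We estimate $\log_2|A_0|$ and $\log_2|A_1|$ as
above. Since $\pi$ is a bounded Lipschitz function of their difference, the
result follows.

\section{Supplement}

\subsection{Proof of Lemma \ref{lem:normal}}

(a) Append to each draw $y$ a uniform integer $u\in[0,h(y))$, a uniform point
$u'$ of the dyadic grid of $[0,1)$ that matches the precision of $\varphi$, and
two fair bits $b_1,b_2$. The result is uniform on the set defined by $u<h(y)$.
Take as integrand $\one\{u'<\varphi(y)\}$ if $b_1=1$, and $b_2$ otherwise.

(b) Given $n$, let $s'=\lfloor\{n/(C\log^2n)\}^{1/a}\rfloor$, for a large
constant $C$. If $n\ge s^{a+1}$ and $s$ is large, the balanced problem of (a)
has size at most $s'$. Run the procedure with size parameter $s'$ on
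$\lceil\log^2n\rceil$ disjoint batches, take the median, and project it on
$[0,1]$. The error is $\bigO(n^{-1/2}s'^{-\gamma}\log n)$, except with
probability $e^{-\Omega(\log^2n)}$. This gives (V2) with $c=\gamma/a$.

\subsection{Proof of Lemma \ref{lem:reg}}

We may assume that $\eta$ is a power of two. Start with $g$ equal to the left
end-point of $J(D)$. If some circuit $F$ violates the inequality, change its
sign so that the expectation exceeds $\eta$, and replace $g$ by the projection
of $g+\eta F(D,g)$ on $J(D)$. Then $\E[\chi(\xi-g)^2]$ decreases by at least
$2\eta^2-\eta^2$. This quantity starts at no more than one, so there are at
most $\eta^{-2}$ steps. Each step adds $\poly(R,\log(1/\eta))$ gates. The claim
for random circuits follows by conditioning on $F$.

\subsection{Proof of Lemma \ref{lem:gadget}}

We use \citet[Definitions 6 and 7 and Lemma 9 of the arXiv version]{cai}, for
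the antiferromagnetic model without field in which each monochromatic edge has
weight $e^{-2\beta}$. Non-uniqueness on the $\Delta$-regular tree means
$e^{-2\beta}<(\Delta-2)/\Delta$, that is, $(\Delta-1)\tanh\beta>1$. Their result
gives constants $0<q^-<q^+<1$ and, for all $t$ and $\epsilon$, a bipartite graph
with $\poly(t/\epsilon)$ vertices and degrees at most $\Delta$, with $t$
terminals on each side. It also gives a function $Y$ of the configuration, with
values $\pm$, each of probability at least $(1-\epsilon)/2$. Given $Y=\pm$, the
law of the terminals of the first side has density in $[1-\epsilon,1+\epsilon]$
with respect to independent spins that equal $1$ with probability $q^\pm$.

Flip the spins of the second side. We obtain a ferromagnetic model $G$ with
couplings $\beta$, and we mark the terminals of the first side. By symmetry each
terminal has mean zero. As $\epsilon$ is arbitrary, this forces $q^++q^-=1$. Let
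$m=q^+-q^-$ and
\[
G_+(x)=G(x)\big(\one\{Y(x)=+\}+\one\{Y(-x)=-\}\big).
\]
Then $G_+(x)+G_+(-x)=2G(x)$. Moreover $G_+$ is a mixture of $G(\cdot\mid Y=+)$
and of the flip of $G(\cdot\mid Y=-)$. Both satisfy the required bound with
respect to $\Pi_+$.

\subsection{Proof of Lemma \ref{lem:core}}

Take $Q$ copies of the gadget, with $\epsilon=m/10$ and $2t+1$ marked
terminals: $t$ on the left, $t$ on the right, and a spare one, $\sigma_j$. Match
the right terminals of copy $j$ with the left terminals of copy $j+1$, with
couplings $\beta$. Expanding each $G$ as $(G_++G_-)/2$ defines phases
$w_j\in\{-1,1\}$, jointly with the spins.

Fix $j$, and sum out all the copies other than $j$ and $j+1$. This leaves an
even function of the left terminals of copy $j$, and an even function of the
right terminals of copy $j+1$. Their means under $\Pi_+$ and $\Pi_-$ coincide.
So, up to factors $(1\pm\epsilon)^2$, the probability of $(w_j,w_{j+1})$ is
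proportional to $(1+w_jw_{j+1}m^2\tanh\beta)^t$. With $t=\lceil C\log Q\rceil$,
all the phases agree with probability at least $1-m/20$.

Given $w_j$ and the other copies, the edges that leave copy $j$ do not involve
$\sigma_j$. Hence $\sigma_j=w_j$ with conditional probability at least
$\frac{1-\epsilon}{1+\epsilon}\cdot\frac{1+m}2$, and
$\E[\sigma_jw_j]\ge m-4\epsilon$. It follows that $\E[\sigma_jw_1]\ge m/2$. The
sum $S=\sum_j\sigma_j$ is centred by symmetry, so
$\V(S)\ge(\E[Sw_1])^2\ge m^2Q^2/4$.

\subsection{Proof of Lemma \ref{lem:block}}

Give each wire a value in $\{-1,1\}$, with $1$ for true. For a gate with inputs
$a,b$ and output $o$, the polynomial
\[
ab+2o(a+b)-a-b-2o+3
\]
vanishes if $o$ is the NAND of $a$ and $b$, and is at least $4$ otherwise. Let
$U(w)$ be the sum of these polynomials over the gates, plus $1-w_h$, where $w_h$
is the wire that carries $h$. Then $U(w)=0$ if $w$ is the list $w(y)$ of the
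wire values at some $y\in A$, and $U(w)\ge2$ otherwise. Replace squares by $1$.
Then $U$ is a constant $U_0$ plus at most $7s$ monomials of degree one or two,
with coefficients bounded by $2$.

Let $t=\lceil56s^6/m^4\rceil$. For each wire, take a gadget with
$\epsilon=1/(2s)$ and $7st+1$ marked terminals. For each monomial
$\lambda w_aw_b$, match $t$ unused terminals of gadget $a$ with $t$ unused
terminals of gadget $b$, with couplings $-s\lambda/(tm^2)$. For each monomial
$\lambda w_a$, put the field $-s\lambda/(tm)$ on $t$ unused terminals of gadget
$a$. Let $\rho$ be an unused terminal of the gadget of the wire that carries
$\varphi$. This defines $\B$, which is admissible for large $s$ and has
$\poly(s)$ spins.

Let $\mathcal{E}(x)$ be the sum of the added coupling and field terms, minus
$sU_0$, and let $G_w=\bigotimes_aG_{w_a}$. Then
\[
\B(x)\propto\sum_wG_w(x)\,e^{\mathcal{E}(x)}.
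\]
Under $\bigotimes_a\Pi_{w_a}$, the variable $\mathcal{E}$ has mean $-sU(w)$. Up
to a constant, it is a sum of at most $7st$ independent terms bounded by
$2s/(tm^2)$. The law of the terminals under $G_w$ has density at most
$(1+\epsilon)^s\le2$ with respect to this product measure. By Hoeffding's lemma,
\[
\E_{G_w}\exp\big[\lambda\{\mathcal{E}+sU(w)\}\big]\le2\exp\{\lambda^2/(4s^3)\},\qquad\lambda\in\mathbb{R}.
\]
Taking $\lambda=1$ shows that the $w$ with $U(w)\ne0$ have total weight at most
$3\cdot2^se^{-2s}\le3e^{-s}$. If $U(w)=0$, taking $\lambda=\pm2s^2$ and
$\lambda=2$ gives
\[
G_w(|\mathcal{E}|>1/s)\le4e^{-s},\qquad\E_{G_w}e^{2\mathcal{E}}\le6 .
\]

Given a draw $y$ from $\P_h$, draw $X$ from $G_{w(y)}$. A procedure can do so,
because $G_+$ depends on $s$ only. Let $W$ be the projection of
$e^{\mathcal{E}(X)}$ on $[e^{-1/s},e^{1/s}]$. The last display and the
Cauchy--Schwarz inequality give $\E|e^{\mathcal{E}(X)}-W|=\bigO(e^{-s/2})$. Each
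$w(y)$ with $y\in A$ has weight at least $1/2$, and $A$ is not empty. The second
claim follows. The first claim holds with $m_0=\E_{G_+}\rho$, which is at least
$m-\epsilon\ge m/2$.

\end{document}
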